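# Trimming a tree at variable depth: Skorokhod coding, its uniqueness, and a sharp length criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schertzer proved that trimming the real tree of a continuous excursion at a constant depth $h$ corresponds to two-sided Skorokhod reflection on $[0,h]$. We prove this correspondence for every bounded path and every time-dependent depth, which may vanish. Every closed rooted subtree arises in this way. We also prove a converse: Skorokhod reflection gives the only nonanticipating coding of the trimmed tree that stays in the trimming band.

When the depth vanishes somewhere, the trimmed tree can have infinite length. For every Lévy process and all càdlàg barriers we give a necessary and sufficient condition for finite length, with two-sided estimates in the centred case. For Brownian motion this replaces the separate sufficient conditions of Burdzy, Kang and Ramanan by an exact criterion. We also find the conditional probability that sticky Brownian motion stays below an arbitrary boundary.

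## 1. Introduction

### 1.1 Previous results

Let $C_0^+$ be the set of continuous, nonnegative, compactly supported functions on $[0,\infty)$ that vanish at $0$. The main theorem of Schertzer [S] is the following. If $f\in C_0^+$ and $h>0$ is constant, then the $h$-trimming of the tree coded by $f$, when nonempty, is isometric to the tree coded by $f-\Lambda_{0,h}(f)$. Here $\Lambda_{0,h}$ is Skorokhod reflection on $[0,h]$. He deduces the theorem of Neveu and Pitman [NP], and the conditional law of the maximum of sticky Brownian motion.

The closest other results are these.

* Picard [P] codes the tree trimmed at constant depth by a different path, which anticipates the future. He also defines trees of càdlàg paths, relates length to variation, and studies Lévy processes. Duquesne and Shi [DS] study erasure of coding functions, again at constant depth.
* Duquesne and Winkel [DW] and Kovchegov and Zaliapin [KZ] study more general, hereditary, prunings of trees.
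* Kruk, Lehoczky, Ramanan and Shreve [KLRS] give an explicit formula for $\Lambda_{0,h}$. Burdzy, Kang and Ramanan [BKR] extend it to moving barriers that may touch. For Brownian motion they give one set of conditions ensuring that the regulator has finite variation, and another ensuring that it has infinite variation.
* Ghomrasni and Łochowski [GL] relate the regulator (the play operator) to truncated variation and minimal variation. Bednorz, Łochowski and Martynek [BLM] estimate the variation needed to approximate a Lévy process in the uniform norm.

### 1.2 Definitions

Fix $T<\infty$. Write $V(k)$ and $V^+(k)$ for the total and positive variation of a function $k$ on $[0,T]$, and $V_t,V_t^+$ for those on $[0,t]$. Then $V(k)=2V^+(k)-k(T)+k(0)$. Write $\underline k(s,t)$ for the infimum of $k$ on the closed interval between $s$ and $t$.

Let $f:[0,T]\to\mathbb R$ be **any bounded function** with $f(0)\ge0$, and put $m=m_f=0\wedge\inf f$. On the set $\{(t,y):m\le y\le f(t)\}$ define
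$$d_f\big((s,x),(t,y)\big)=x+y-2\mu,\qquad \mu=x\wedge y\wedge\underline f(s,t).$$
For any three points, $\mu(P,R)\ge\mu(P,Q)\wedge\mu(Q,R)$. Together with $\mu\le x\wedge y$, this shows that $d_f$ is a $0$-hyperbolic pseudometric.

Let $\mathcal T_f^\circ$ be the metric quotient, $[t,y]$ the class of $(t,y)$, and $\mathcal T_f$ the completion. The root is $o=[0,m]$. Put $\rho=[0,0]$ and $p(t)=[t,f(t)]$. The map $y\mapsto[t,y]$ is a geodesic from $o$ to $p(t)$. Thus $\mathcal T_f$ is connected and $0$-hyperbolic, so it is a real tree [E, Chapter 3]. For continuous $f$ with $f(0)=0$, every point has the form $p(t)$ and $\mathcal T_f$ is the usual coded tree. If $f\geq0$, then $\rho=o$.

A *subtree* is a nonempty subset containing the geodesic $[\![o,x]\!]$ whenever it contains $x$. It is *finite* if it is a finite union of such geodesics. The length $\operatorname{len}S$ of a subtree $S$ is the supremum of the lengths of its finite subtrees.

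A *depth profile* is **any function** $h:[0,T]\to[0,\infty]$ with $h(0)\ge f(0)$. The last condition is empty when $f(0)=0$. The *$h$-trimming* is
$$\operatorname{Tr}^h\mathcal T_f=\overline A,\qquad A=[\![o,\rho]\!]\cup\{[s,y]:m\le y\le f(s)-h(s)\}.$$
So we keep the ancestors of $p(s)$ at distance at least $h(s)$ from it. The *$h$-cut* is
$$f_h(t)=\max\Big\{0\wedge\underline f(0,t),\ \sup_{s\le t}\big[(f(s)-h(s))\wedge\underline f(s,t)\big]\Big\}.\tag{1}$$

The link with reflection is the following published result.

**Reflection formula** [BKR, Theorem 2.6 and Definition 2.1]. *Let $z$ and $\ell\le r$ be real càdlàg functions with $\ell(0)\le z(0)=0\le r(0)$. The extended Skorokhod problem for $z$ in $[\ell,r]$ has a unique solution $x=z+K$, and*
$$K=-f_h,\qquad f=z-\ell,\quad h=r-\ell.\tag{2}$$
*If $\inf(r-\ell)>0$, then $K=K^\ell-K^r$, where $K^\ell,K^r$ are nondecreasing and $dK^\ell,dK^r$ are carried by $\{x=\ell\}$ and $\{x=r\}$ respectively.*

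For $f\in C_0^+$ we take $T$ beyond the support of $f$. If $h$ is constant, then $f_h=f-\Lambda_{0,h}(f)$, and our trimming is that of [S], with the empty tree replaced by the root.

### 1.3 Results

**Theorem A (coding).** *Let $f$ and $h$ be as above, and let $g=f_h$.*

1. *We have $g(0)=0$ and $m\vee(f-h)\le g\le f$. If $f$ and $h$ are finite and continuous (or càdlàg), so is $g$.*
2. *The map $[t,y]\mapsto[t,y]$ extends to a root-preserving isometry from $\mathcal T_g$ onto $\operatorname{Tr}^h\mathcal T_f$.*
3. *If $f(0)=0$, every closed subtree containing $\rho$ is the trimming for some finite profile. This profile can be chosen continuous (or càdlàg) when $f$ is.*
4. *We have $\operatorname{len}\operatorname{Tr}^h\mathcal T_f=|m|+V^+(g)$, and this lies between $V(g)/2$ and $V(g)$.*
5. *Every function $k$ with $k(0)=0$ and $f-h\le k\le f$ satisfies*
$$V^+(k)\ge V^+(g)+(k(T)-g(T))^+,\qquad V(k)\ge V(g)+|k(T)-g(T)|.$$

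Schertzer's theorem is the case $f\in C_0^+$, $h$ constant, of parts 1 and 2. By part 3, no larger class of closed rooted subtrees is possible for excursions. In particular, the outputs of the prunings in [DW, KZ] are coded by Skorokhod regulators, with a profile depending on $f$. Parts 4 and 5 extend facts known for regular data [P, GL]; we need them as tools.

Call a map $\Phi$ *nonanticipating* if, for every $t$, the restriction of $\Phi f$ to $[0,t]$ depends only on the restriction of $f$ to $[0,t]$.

**Theorem B (converse).** *Fix a continuous $h:[0,\infty)\to(0,\infty)$. The map $f\mapsto f_h$ is the only nonanticipating map $\Phi:C_0^+\to C_0^+$ such that, for every $f$, we have $f-h\le\Phi f\le f$ and the rooted trees $\mathcal T_{\Phi f}$ and $\operatorname{Tr}^h\mathcal T_f$ are isometric.*

Picard's coding shows that nonanticipation cannot be dropped.

Next let $Z$ be a real Lévy process with $Z_0=0$, Gaussian variance $\sigma^2$ and Lévy measure $\nu$. Let $\ell\le r$ be deterministic real càdlàg functions with $\ell(0)\le0\le r(0)$. Let $X=Z+K$ be the reflection of $Z$ in $[\ell,r]$. By (2) and Theorem A,
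$$\tfrac12V(K)\le\operatorname{len}\operatorname{Tr}^{\,r-\ell}\mathcal T_{Z-\ell}\le V(K).\tag{3}$$
For $w\ge0$ put
$$\kappa(w)=\frac{\sigma^2}{w}+\int\frac{x^2}{w\vee|x|}\,\nu(dx),$$
where $\sigma^2/0$ means $\infty$ if $\sigma^2>0$ and $0$ otherwise. Define $\kappa_1$ in the same way, with $\nu$ restricted to $[-1,1]$.

Call $(a,b)$ an *inner pair* if $a,b$ are deterministic càdlàg functions of finite variation with $\ell\le a\le b\le r$. With $\|a\|=|a(0)|+V(a)$ and $\inf\emptyset=\infty$, set
$$\mathcal E=\inf_{(a,b)\text{ inner}}\Big\{\|a\|+\|b\|+\int_0^T\kappa\big(b(t)-a(t)\big)\,dt\Big\}.$$

**Theorem C (length).**

1. *If $Z$ is integrable and centred, then*
$$\tfrac1{14}\,\mathcal E\le\mathbb E\big[V(K)+|X_T|\big]\le3\,\mathcal E .$$
2. *Let $Z$ be any Lévy process. If some inner pair satisfies $\int_0^T\kappa_1(b-a)\,dt<\infty$, then $V(K)<\infty$ almost surely. Otherwise $V(K)=\infty$ almost surely. The same alternative holds for the length in (3).*

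Nothing is assumed about the set where the barriers touch, and the barriers may have infinite variation.

To my knowledge, Theorem A(2) for variable depth, Theorem A(3), Theorem B (even for constant depth), and Theorem C for moving barriers are new. So are the consequences for variable boundaries in Section 5.

## 2. Proof of Theorem A

Put $L(0)=0$ and $L(s)=f(s)-h(s)$ for $s>0$. Since $h(0)\ge f(0)\geq 0$, we have $f-h\le L\le f$ and
$$g(t)=\sup_{s\le t}\big[L(s)\wedge\underline f(s,t)\big],\qquad A=\{[s,y]:m\le y\le L(s)\}.\tag{4}$$

**Part 1.** Formula (4) gives $g(0)=0$ and $m\vee L\le g\le f$. In particular $m_g=m$. Splitting the supremum at a time $s<t$ gives
$$g(s)\wedge\underline f(s,t)\ \le\ g(t)\ \le\ g(s)\vee\sup_{(s,t]}(f-h).\tag{5}$$
For finite $h$, combining (5) with $f-h\le g\le f$ gives
$$|g(t)-g(s)|\le\operatorname{osc}_{[s,t]}f+\operatorname{osc}_{[s,t]}h.$$
This proves the regularity statement.

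**Part 2.** Let $s\le t$. Applying the left inequality of (5) at every time in $(s,t]$, and using $g\le f$, we get
$$g(s)\wedge\underline f(s,t)\le\underline g(s,t)\le\underline f(s,t).$$
Hence $x\wedge\underline g(s,t)=x\wedge\underline f(s,t)$ for every $x\le g(s)$. So $d_g=d_f$ on $\{(t,y):m\le y\le g(t)\}$, and our map embeds $\mathcal T_g^\circ$ isometrically in $\mathcal T_f$, preserving the root.

Its image contains $A$, because $g\ge L$. Conversely, let $m\le y<g(t)$. By (4) there is $s\le t$ with $y<L(s)\wedge\underline f(s,t)$. Then $[t,y]=[s,y]\in A$. The point $[t,g(t)]$ is either $o$ or a limit of such points. The image therefore lies between $A$ and $\overline A$. Taking completions proves the claim.

**Part 3.** Let $S$ be a closed subtree containing $\rho$, and put $h(t)=d_f(p(t),S)$. The set $S\cap[\![o,p(t)]\!]$ is a closed segment starting at $o$. Its other endpoint is the point of $S$ nearest to $p(t)$, so that endpoint is $[t,f(t)-h(t)]$. Hence $A=S\cap\mathcal T_f^\circ$.

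If $x\in S$, choose $x_n\in\mathcal T_f^\circ$ converging to $x$. The last common ancestor of $x$ and $x_n$ lies in $S\cap\mathcal T_f^\circ$, within distance $d_f(x,x_n)$ of $x$. Thus $\overline A=S$. The regularity of $h$ follows from
$$|h(t)-h(s)|\le d_f(p(s),p(t))\le2\operatorname{osc}_{[s,t]}f.$$

**Part 4.** We show that every bounded $k$ with $k(0)=0$ satisfies
$$\operatorname{len}\mathcal T_k=|m_k|+V^+(k).\tag{6}$$
Moving one of the points that span a finite subtree by $\varepsilon$ changes its length by at most $\varepsilon$. So a subtree and its closure have the same length. It therefore suffices to consider the subtrees spanned by the points $[t_i,k(t_i)]$, where $0=t_0<\dots<t_n=T$.

For $i\geq1$, the point $[t_i,y]$ lies on one of the earlier geodesics exactly when $y\le\underline k(t_{i-1},t_i)$. The length of this subtree is thus
$$|m_k|+\sum_{i=1}^n\big(k(t_i)-\underline k(t_{i-1},t_i)\big).$$
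The $i$-th summand is at least $(k(t_i)-k(t_{i-1}))^+$ and at most the positive variation of $k$ on $[t_{i-1},t_i]$. Taking the supremum proves (6).

Now apply (6) to $g$ and use part 2. The number $|m|=-\inf g$ is at most the negative variation of $g$, which gives the upper bound. The lower bound follows from $V(g)=2V^+(g)-g(T)\le2V^+(g)+|m|$.

**Part 5.** For the first inequality we may replace $k$ by $k\vee m$. This does not increase $V^+(k)$ and does not change $(k(T)-g(T))^+$. Now $k$ is bounded and $m_k=m$.

Since $k\le f$, the map $[t,y]\mapsto[t,y]$ from $\mathcal T_k^\circ$ to $\mathcal T_f$ is well defined and $1$-Lipschitz. Its image contains $A$ and the possibly empty segment
$$J=\{[T,y]:g(T)<y\le k(T)\}.$$
These two sets are disjoint. Indeed, if $[T,y]=[s,y]$ with $y\le L(s)$, then $y\le\underline f(s,T)$, so $y\le g(T)$ by (4).

For each finite subtree $F\subset A$, the set $F\cup J$ is contained in the image of a finite subtree of $\mathcal T_k^\circ$. A $1$-Lipschitz map does not increase one-dimensional Hausdorff measure, so
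$$\operatorname{len}F+(k(T)-g(T))^+\le\operatorname{len}\mathcal T_k.$$
Take the supremum over $F$ and use (6) and part 4. This proves the first inequality. The second follows from $V(k)=2V^+(k)-k(T)$ and $2x^+-x=|x|$. ∎

We record one more consequence of (5).

**Lemma 1.** *If $f,h$ are finite and continuous, then $g$ has finite variation on every compact interval on which $h>0$.*

*Proof.* Divide the interval into finitely many pieces $[s,t]$, on each of which $f-h\le y_0\le f$ for some constant $y_0$. If $g(s)\le y_0$, the right inequality of (5) gives $g\le y_0$ on the piece. The left inequality then shows that $g$ is nondecreasing there. If $g(s)\ge y_0$, the symmetric argument shows that $g$ is nonincreasing. ∎

## 3. Proof of Theorem B

The map $f\mapsto f_h$ has the stated properties by (1) and Theorem A. Let $\Phi$ be any map with these properties. Fix $f\in C_0^+$ and $t>0$, and write $g=f_h$, $k=\Phi f$.

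Define $\tilde f\in C_0^+$ by $\tilde f=f$ on $[0,t]$ and
$$\tilde f(u)=\big(f(t)-(u-t)-\operatorname{osc}_{[t,u]}h\big)^+,\qquad u\ge t.$$
After time $t$, this function is nonincreasing and $\tilde f-h\le(f(t)-h(t))^+\le g(t)$. By (5) and $\tilde f_h\le\tilde f$, we have $\tilde f_h=g(t)\wedge\tilde f$ on $[t,\infty)$, which is nonincreasing.

Isometric rooted trees have the same length. So nonanticipation and (6) give
$$V_t^+(k)\le V_\infty^+(\Phi\tilde f)=V_\infty^+(\tilde f_h)=V_t^+(g).$$
The right side is finite by Lemma 1. Theorem A(5) on $[0,t]$ now yields
$$k(t)\le g(t)\quad\text{and}\quad V_t^+(k)=V_t^+(g),\qquad\text{for all }f\text{ and }t.\tag{7}$$

Suppose that $k(t)<g(t)$. Then $f(t)-h(t)<g(t)$. Change $f$ after time $t$ as follows: follow a steep increasing line until the first time $t'>t$ at which $f(t')-h(t')=g(t)$, and then return to zero. This does not change $g$ or $k$ on $[0,t]$.

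By (5), the new $g$ is constant on $[t,t']$. But the new $k$ satisfies $k(t')\ge g(t)>k(t)$. So the equality in (7) cannot hold at both $t$ and $t'$. This contradiction shows that $k=g$. ∎

## 4. Proof of Theorem C

By (1) and (2), $K$ is adapted to $Z$ and $K_0=0$. In Sections 4.1 and 4.2, $Z$ is integrable and centred.

### 4.1 The lower bound

The idea is to build an inner pair from two independent copies of the reflected process.

We may assume that $\mathbb EV(K)<\infty$. Let $(Z',K',X')$ be an independent copy of $(Z,K,X)$, and define
$$a(t)=\mathbb E[X_t\wedge X_t'],\qquad b(t)=\mathbb E[X_t\vee X_t'].$$
These functions are càdlàg by bounded convergence. They vanish at $0$ and satisfy $\ell\le a\le b\le r$. Put
$$w(t)=b(t)-a(t)=\mathbb E|X_t-X_t'|,\qquad v(t)=\mathbb EV_t(K),\qquad F=w+2v.$$

**Claim.** *$F$ is nondecreasing, and $F'\ge\kappa(w)/4$ almost everywhere.*

Let $Y=X-X'$ and $S=Z-Z'$. Then $\mathbb Ee^{i\xi S_t}=e^{-t\Psi(\xi)}$, where
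$$\Psi(\xi)=\sigma^2\xi^2+2\int(1-\cos\xi x)\,\nu(dx).$$
For $s<t$, the triangle inequality gives
$$F(t)-F(s)\ge\mathbb E|Y_s+S_t-S_s|-\mathbb E|Y_s|.\tag{8}$$
The characteristic function of $Y_s$ is $\varphi_s(\xi)=|\mathbb Ee^{i\xi X_s}|^2\ge0$. Since $\cos y\ge1-|y|$, we get
$$\varphi_s(\xi)\ge(1-\xi w(s))^+\qquad(\xi\ge0).$$
The increment $S_t-S_s$ is independent of $Y_s$. Inserting the classical identity $|y|=\frac2\pi\int_0^\infty(1-\cos\xi y)\,\xi^{-2}d\xi$ in (8), we obtain
$$F(t)-F(s)\ge\frac2\pi\int_0^\infty\varphi_s(\xi)\,\frac{1-e^{-(t-s)\Psi(\xi)}}{\xi^2}\,d\xi\ \ge0.$$
So $F$ is nondecreasing. At each point of differentiability, Fatou's lemma gives
$$F'(s)\ge\frac2\pi\int_0^\infty(1-\xi w(s))^+\,\frac{\Psi(\xi)}{\xi^2}\,d\xi.\tag{9}$$

The Gaussian part of the right side equals $\sigma^2/(\pi w(s))$. For a jump size $x\ne0$, put $u=w(s)\vee|x|$ and restrict the integral to $\xi\le1/u$. There $1-\cos\xi x\ge\frac{11}{24}\xi^2x^2$. So the integrand against $\nu(dx)$ in (9) is at least
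$$\frac4\pi\cdot\frac{11}{24}\,x^2\int_0^{1/u}(1-\xi u)\,d\xi=\frac{11}{12\pi}\,\frac{x^2}{u}\ge\frac{x^2}{4u}.$$
These estimates also hold when $w(s)=0$. The claim follows.

Since $F(0)=0$ and $\int_0^TF'\le F(T)$, the claim gives
$$\int_0^T\kappa(w)\,dt\le4w(T)+8v(T),\qquad V(w)\le F(T)+2v(T)=w(T)+4v(T).$$
Because $Z$ is centred, $\frac12(a(t)+b(t))=\mathbb EX_t=\mathbb EK_t$. This function has variation at most $v(T)$. Hence
$$\|a\|+\|b\|\le2v(T)+V(w)\le w(T)+6v(T).$$
So $(a,b)$ is an inner pair, and
$$\mathcal E\le5w(T)+14v(T)\le10\,\mathbb E|X_T|+14\,\mathbb EV(K).$$

### 4.2 The upper bound

Let $(a,b)$ be an inner pair. Put $N=\|a\|+\|b\|$ and $I=\int_0^T\kappa(b-a)\,dt$. We may assume that $I<\infty$.

For $\varepsilon>0$, let $X^\varepsilon=Z+K^\varepsilon$ be the reflection of $Z$ in $[\ell-\varepsilon,r+\varepsilon]$. By the reflection formula, $K^\varepsilon$ has finite variation and $\sup|K^\varepsilon-K|\le\varepsilon$. Set
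$$c=\frac{a+b}2,\qquad q=\frac{b-a}2+\varepsilon,\qquad Y=X^\varepsilon-c,\qquad \phi(y,q)=\sqrt{y^2+q^2}.$$
We have $|\phi_y|,|\phi_q|\le1$ and $0\le\phi_{yy}\le1/q$. At the upper barrier $Y\ge q$, and $\phi_y\ge1/\sqrt2$ on $\{y\ge q\}$. At the lower barrier $Y\le-q$, and $\phi_y\le-1/\sqrt2$ on $\{y\le-q\}$.

We apply Itô's formula. Derivatives are evaluated at $(Y_{t-},q_{t-})$, and the superscript "cont" denotes the continuous part of a function of finite variation:
$$\begin{aligned}\phi(Y_T,q_T)={}&\phi(Y_0,q_0)+\int_0^T\phi_y\,dZ+\frac{\sigma^2}2\int_0^T\phi_{yy}\,dt\\&+\int_0^T\phi_y\,d(K^\varepsilon-c)^{\rm cont}+\int_0^T\phi_q\,dq^{\rm cont}\\&+\sum_{0<t\le T}\big(\Delta[\phi(Y,q)]_t-\phi_y\,\Delta Z_t\big).\end{aligned}$$
Continuous measures do not charge jump times. So the second line is at most
$$-2^{-1/2}\,V\big((K^\varepsilon)^{\rm cont}\big)+V(c^{\rm cont})+V(q^{\rm cont}).$$

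To bound a term of the sum, make the jump in three steps.

1. Add $\Delta Z_t$ to the first coordinate. After subtracting $\phi_y\Delta Z_t$, the change in $\phi$ is $\Theta_t(\Delta Z_t)$, where
$$\Theta_t(x)=\phi(Y_{t-}+x,q_{t-})-\phi(Y_{t-},q_{t-})-x\phi_y .$$
The derivative bounds give $0\le\Theta_t(x)\le\min\{2|x|,\ x^2/(2q_{t-})\}$.
2. Add $(-\Delta c_t,\Delta q_t)$. This increases $\phi$ by at most $|\Delta c_t|+|\Delta q_t|$.
3. Add $\Delta K_t^\varepsilon$ to the first coordinate, arriving at $(Y_t,q_t)$. If $\Delta K_t^\varepsilon>0$, then $Y_t\le-q_t$, so the whole move takes place in $\{y\le-q_t\}$. If $\Delta K_t^\varepsilon<0$, it takes place in $\{y\ge q_t\}$. In both cases $\phi$ decreases by at least $|\Delta K_t^\varepsilon|/\sqrt2$.

Moreover,
$$\phi(Y_0,q_0)+V(c)+V(q)\le\varepsilon+\|c\|+\tfrac12\|b-a\|\le\varepsilon+N.$$
Combining these bounds,
$$|Y_T|+\frac{V(K^\varepsilon)}{\sqrt2}\le\varepsilon+N+\int_0^T\phi_y\,dZ+\int_0^T\frac{\sigma^2}{2q_t}\,dt+\sum_{0<t\le T}\Theta_t(\Delta Z_t).$$

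The stochastic integral has mean zero. Indeed, its integrand is bounded and predictable, and $Z$ is the sum of a square-integrable martingale and a martingale of integrable variation. By the compensation formula and $2q\ge b-a$, the last two terms have total expectation at most $2I$. Since $|c(T)|\le N/2$,
$$\mathbb E\big[|X_T^\varepsilon|+V(K^\varepsilon)\big]\le\sqrt2\,(\varepsilon+N+2I)+N/2\le\sqrt2\,\varepsilon+3(N+I).$$
Let $\varepsilon\downarrow0$, using lower semicontinuity of variation and Fatou's lemma. Taking the infimum over inner pairs completes the proof of part 1.

### 4.3 The almost sure alternative

By (2) and Theorem A(5),
$$V(K)=\min\{V(k):k(0)=0,\ \ell\le Z+k\le r\}.\tag{10}$$
So adding to $Z$ a path of finite variation that starts at $0$ does not affect whether $V(K)$ is finite. By the Lévy–Itô decomposition, we may therefore assume that $Z$ is centred and that $\nu$ is carried by $[-1,1]$. Then $\kappa=\kappa_1$. By part 1, it remains to show that $\mathbb EV(K)=\infty$ implies $V(K)=\infty$ almost surely.

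Let $t_i=iT2^{-n}$ and $D_i=Z_{t_i}-Z_{t_{i-1}}$. Define the discrete version of (10):
$$W_n=\min\Big\{\sum_{i=1}^{2^n}|x_i-x_{i-1}-D_i|\ :\ x_0=0,\ \ell(t_i)\le x_i\le r(t_i)\Big\}.$$
Clearly $W_n\le W_{n+1}\le V(K)$. We claim that $W_\infty:=\lim W_n$ equals $V(K)$.

Fix a path with $W_\infty<\infty$, take minimisers, and put $k_n(t_i)=x_i-Z_{t_i}$. Then $|k_n|\le W_\infty$. A subsequence converges at every dyadic time to a function $k$ whose variation over the dyadic times is at most $W_\infty$. Let $\tilde k$ equal $k$ at $0$ and $T$, and equal the right limit of $k$ at each $t\in(0,T)$. Then $V(\tilde k)\le W_\infty$, and $\ell\le Z+\tilde k\le r$ by right-continuity. So (10) proves the claim.

The Efron–Stein inequality [BoLM, Theorem 3.1] says that a square-integrable function $W$ of independent variables satisfies $\operatorname{Var}W\le\frac12\sum_i\mathbb E(W-W^{(i)})^2$. Here $W^{(i)}$ is obtained by resampling the $i$-th variable. Since $W_n$ is $1$-Lipschitz in each $D_i$,
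$$\operatorname{Var}W_n\le\sum_i\operatorname{Var}D_i=\operatorname{Var}Z_T<\infty.$$
If $\mathbb EV(K)=\infty$, then $\mathbb EW_n\to\infty$ by monotone convergence. Chebyshev's inequality gives $W_n\to\infty$ in probability. Hence $V(K)=\infty$ almost surely. ∎

## 5. Consequences

### 5.1 The trimmed tree of a Lévy path

**Corollary 2.** *Let $Z$ be integrable and centred, and let $h\ge0$ be deterministic, finite and càdlàg. Put*
$$\mathcal E(h)=\inf\Big\{\|b\|+\int_0^T\kappa(b)\,dt\ :\ b\text{ càdlàg},\ 0\le b\le h\Big\}.$$
*Then*
$$\tfrac1{56}\,\mathcal E(h)\le\mathbb E\operatorname{len}\operatorname{Tr}^h\mathcal T_Z\le3\,\mathcal E(h).$$

*Proof.* Take $\ell=0$ and $r=h$. Since $\kappa$ is nonincreasing, $a=0$ is optimal, so $\mathcal E=\mathcal E(h)$. Also $\mathbb E|X_T|=\mathbb EK_T\le\mathbb EV(K)$. Now combine Theorem C(1) with (3). ∎

**Barriers of finite variation.** If $\ell$ and $r$ have finite variation, Theorem C(2) becomes the integral test
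$$V(K)<\infty\ \text{ a.s.}\iff\int_0^T\kappa_1(r-\ell)\,dt<\infty.$$
For an $\alpha$-stable process with $1<\alpha\le2$, we have $\kappa_1(w)\asymp w^{1-\alpha}$ as $w\to0$. So trimming at depth $h(t)=t^\gamma$, $\gamma>0$, leaves finite length exactly when $\gamma(\alpha-1)<1$.

**Rough barriers.** In general this integral test is not sufficient. Let $Z$ be Brownian motion and $T=1$. Let $C\subset[0,1]$ be a closed null set containing $0$ and $1$, with complementary intervals of lengths $\delta_n$. Take $h=\operatorname{dist}(\cdot,C)^\gamma$ with $0<\gamma<1$. Then
$$\operatorname{len}\operatorname{Tr}^h\mathcal T_Z<\infty\ \text{ a.s.}\iff\sum_n\delta_n^{\min(1/2,\,1-\gamma)}<\infty.$$

To see necessity, let $0\le b\le h$, and let $\beta$ be the supremum of $b$ on a complementary interval of length $\delta$. Then $\beta\le\delta^\gamma$, and $b$ vanishes at the endpoints. This interval contributes at least $\beta+\delta/\beta\ge\max(\delta^{1/2},\delta^{1-\gamma})$ to $V(b)+\int dt/b$. For sufficiency, take $b=\operatorname{dist}(\cdot,C)^{\max(\gamma,1/2)}$, which attains this order on every interval.

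For the middle-thirds Cantor set, the length is thus infinite for every $\gamma\in(0,1)$, although $\int_0^1dt/h<\infty$ when $\gamma<1-\log2/\log3$.

### 5.2 The semimartingale property

**Corollary 3.** *Let $Z=B$ be standard Brownian motion. Suppose that $\ell,r$ are continuous and that $\{\ell=r\}$ is Lebesgue null. Then $X$ is a semimartingale in the filtration of $B$ if and only if some inner pair satisfies*
$$\int_0^T\frac{dt}{b(t)-a(t)}<\infty.$$

*Proof.* Sufficiency follows from Theorem C. Conversely, suppose that $X$ is a semimartingale. Then $K=X-B$ is a continuous semimartingale; let $M$ be its local martingale part. By Lemma 1, the measure $d[M]$ vanishes on $\{\ell<r\}$. By the martingale representation theorem, it is absolutely continuous. Hence $M=0$ and $V(K)<\infty$ almost surely. Apply Theorem C(2). ∎

### 5.3 Sticky Brownian motion below an arbitrary boundary

Let $\theta>0$, and let $(\zeta,B)$ be the weak solution, unique in law, of
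$$d\zeta=\mathbf 1_{\{\zeta>0\}}\,dB+\theta\,\mathbf 1_{\{\zeta=0\}}\,dt,\qquad \zeta\ge0,\quad\zeta_0=0.$$
Put $I_t=\min_{[0,t]}B$ and $R=B-I$.

We use Warren's construction of this solution [W], as recalled in [S]. Given $B$, mark the tree of $R$ by a Poisson process with intensity $2\theta$ times length measure. Then $\zeta_t$ is the distance from $p(t)$ to the lowest mark on $[\![o,p(t)]\!]$, and is $0$ if there is no such mark. The reduction below to an unmarked subtree follows [S], where $h$ is constant.

**Corollary 4.** *For every deterministic function $h:[0,T]\to[0,\infty]$,*
$$\mathbb P\big(\zeta_t\le h(t)\text{ for all }t\le T\ \big|\ B\big)=\exp\big(-2\theta\,V^+(B_h)\big),$$
*where $B_h$ is the $h$-cut of $B$. If $h$ is finite and càdlàg, this event has positive probability if and only if some càdlàg $b$ of finite variation satisfies $0\le b\le h$ and $\int_0^Tdt/b<\infty$.*

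Taking $h=\infty$ outside a finite set gives all conditional finite-dimensional distributions of $\zeta$.

*Proof.* The event is measurable, since it defines a closed subset of $C[0,T]$. Almost surely, it occurs exactly when the subtree
$$O=\{o\}\cup\{[t,y]:t\le T,\ 0\le y<R_t-h(t)\}$$
is unmarked. The closure of $O$ is $\operatorname{Tr}^h\mathcal T_R$.

Every point of $O\setminus\{o\}$ has a strict descendant in $O$. Hence $O=\bigcup_n[\![o,x_n]\!]$ for any sequence $(x_n)$ dense in $O$. So $O$ is Borel, and its length measure is $\operatorname{len}\overline O$. By Theorem A(4) this equals $V^+(R_h)$. The conditional probability is therefore $\exp(-2\theta V^+(R_h))$.

It remains to show that $V^+(R_h)=V^+(B_h)$. The function $R_h+I$ lies between $B-h$ and $B$, and $I$ is nonincreasing. So Theorem A(5) gives $V^+(B_h)\le V^+(R_h)$.

Conversely, put $k=B_h-I$. By (1), $0\vee(R-h)\le k\le R$. For $s<t$, let $s'$ be the last zero of $R$ in $[s,t]$, or $s'=s$ if there is none. Then $k(s')\le k(s)$, and $I$ is constant on $[s',t]$. Thus
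$$k(t)-k(s)\le B_h(t)-B_h(s').$$
It follows that $V^+(k)\le V^+(B_h)$, and Theorem A(5) gives $V^+(R_h)\le V^+(B_h)$.

The last assertion follows from Theorem C(2) with $\ell=0$ and $r=h$. ∎
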